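\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ESD}{\operatorname{ESD}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lmin}{\lambda_{\min}}
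\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[The spectrum of critical tensor covariance]{The limiting spectrum of
critical tensor covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be the sample covariance matrix of $N$ independent vectors of
square-free degree-$d$ monomials in $n$ independent copies of a standardized
variable $X$ with $1<\E X^4<\infty$. When $d^2/n\to\lambda\in(0,\infty)$ and
$\binom nd/N\to c$, Xie showed that the empirical spectral distribution tends
to a law that does not involve $\E X^3$ and has support $[x_-,\infty)$. Under
the same hypotheses we find the limiting spectral measure in every eigenspace
of the Johnson scheme, and we prove that the spectrum itself converges almost
surely. Its limit is $[x_-,\infty)$ if $\E X^3=0$ and
$[\min\{x_-,\frac12\},\infty)$ if $\E X^3\ne0$. We also determine the limit of
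the smallest eigenvalue at all lower degrees, where the effect of the third
moment begins at $d\asymp n^{1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real random variable $X$ with mean zero, variance one and a finite fourth
moment. From independent copies $X_1,\ldots,X_n$ form the principal tensor
\[
  x=(x_I)_{I\subseteq[n],\,|I|=d}\in\R^p,
  \qquad x_I=\prod_{i\in I}X_i,\qquad p=\binom nd,
\]
and from $N$ independent copies of $x$ form
\[
  S_n=\frac1N\sum_{\alpha=1}^Nx^{(\alpha)}x^{(\alpha)\T},
  \qquad \frac pN\longrightarrow c\in(0,\infty).
\]
A unit vector $w$ defines a polynomial $\langle w,x\rangle$ of variance one,
and $w^\T S_nw$ is its empirical second moment. The smallest eigenvalue of
$S_n$ therefore measures how badly the sample can underestimate such a
variance. Where does it lie, and which numbers are limits of eigenvalues?

The empirical spectral distribution (ESD) of $S_n$ has the Marchenko--Pastur
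(MP) limit when $d=o(n^{1/3})$, by Bryson, Vershynin and Zhao~\cite{BVZ}, and
when $d=o(\sqrt n)$, by Yaskov~\cite{YaskovTensor}. Xie~\cite{Xie} reached the
critical scale $d^2/n\to\lambda$. There the radius $R_n=\|x\|^2/p$ is
asymptotically lognormal, and the ESD tends to a free compound-Poisson law
$\mu$ that depends on $X$ only through $v=\E X^4-1$. If $\lambda v>0$, the
support of $\mu$ is a half-line $[x_-,\infty)$.

A weak limit says nothing about $o(p)$ of the eigenvalues. We strengthen Xie's
theorem to convergence of the spectrum as a set, with no further hypothesis.
The limit need not be the support of $\mu$. For $\lambda v>0$, almost surely,
\begin{equation}\label{eq:intro}
  \spec S_n\longrightarrow[x_*,\infty),\qquad
  x_*=\begin{cases}
    x_-,&\E X^3=0,\\
    \min\{x_-,\frac12\},&\E X^3\ne0.
  \end{cases}
\end{equation}
Since $x_-\to1$ as $c\to0$, an arbitrarily small skewness fills the interval
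$[\frac12,x_-]$ with outliers once $c$ is small. Below the critical scale, for
$c<1$, the smallest eigenvalue tends to the Bai--Yin value $(1-\sqrt c)^2$ if
$\E X^3=0$ or $d=o(n^{1/3})$. It tends to $\min\{(1-\sqrt c)^2,\frac12\}$ if
$\E X^3\ne0$ and $n^{1/3}\ll d\ll n^{1/2}$. Theorem~\ref{thm:main} also covers
the window $d\asymp n^{1/3}$, and it resolves $\mu$ into the spectral measures
of individual vectors.

\subsection{The radius seen from a fixed direction}

The resolvent of $S_n$ is governed by the matrix function
\begin{equation}\label{eq:Sigma}
  \Sigma(M)=\E\frac{xx^\T}{1+x^\T Mx/N},\qquad M\succeq0.
\end{equation}
The ESD involves only the normalized trace of $\Sigma(uI)$, and hence only the
law of $R_n$. The entry $w^\T\Sigma(uI)w$ involves instead the law of $R_n$
under the measure $\langle w,x\rangle^2\dd\Pp$. By symmetry it is enough to
find this law for one vector in each of the $d+1$ eigenspaces
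$\V_0,\ldots,\V_d$ of the Johnson scheme, of which $\V_0$ occupies almost all
of $\R^p$.

An exact product formula gives the answer. When $k$ is large, the change of
measure attached to $\V_k$ adds to $\log R_n$ an arcsine variable of amplitude
$2|\E X^3|\,d\sqrt{k/n}$. At $k=d$ the amplitude has order $(d^3/n)^{1/2}$,
which explains the scale $n^{1/3}$. When it diverges, half of the variance of
$\langle w,x\rangle$ comes from very short samples and half from very long
ones. The denominator in \eqref{eq:Sigma} keeps the first half and removes the
second. This produces the number $\frac12$ in \eqref{eq:intro}.

At the critical scale these directions account for only countably many points
of $[\frac12,x_-]$. The others come from exceptional samples, which are long
and whose mass is spread over the spaces $\V_k$ according to a Poisson law. Any
prescribed Poisson parameter occurs with probability $e^{-O(d)}$, while
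$\log N\asymp d\log n$, so such samples are present.

\subsection{A barrier for the lower edge}

It remains to exclude eigenvalues below $x_*$. For $d=1$ this is the theorem of
Bai and Yin~\cite{BaiYin}, extended to finite variance by
Tikhomirov~\cite{Tikhomirov}. Chafa\"i and Tikhomirov~\cite{CT} allow dependent
coordinates under a concentration hypothesis on projections of the sample. For
$\lambda v>0$ that hypothesis fails for the identity projection. We use instead
the inequality $S_n\succeq\Sigma(M)-M^{-1}-o(1)$, with a matrix $M$ adapted to
the Johnson scheme.

Its proof follows the barrier method of Batson, Spielman and
Srivastava~\cite{BSS}, as developed for random samples
in~\cite{SV,YaskovLower,CT}. Our barrier is a matrix, and we follow individual
quadratic forms of the resolvent. These can only jump downward, so weak moment
assumptions give exponential bounds, as in Oliveira's lower-tail
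estimate~\cite{Oliveira}. The form of the inequality is suggested by Lehner's
formula for free operators~\cite{Lehner}; Montanari and Saeed~\cite{MS} give
formulas of this type for block Wishart matrices. The associated fixed-point
equation is a version of the coherent-potential equation~\cite{Soven}.

Among related results, Kogan, Nandy and Huang~\cite{KNH} study extreme
eigenvalues of kernel and tensor Gram matrices at fixed degree. The anisotropic
local laws of~\cite{FMPW,MM} assume concentration of quadratic forms. Xie's
sequel~\cite{XieRadial} characterizes radial MP limits through projections of
proportional rank, whereas the spaces $\V_k$ with $k\ge1$ have total dimension
$o(p)$. The critical behavior of elementary symmetric polynomials such as $R_n$
was studied under $\Pp$ by van Es and Helmers~\cite{vEH}.

Sections~\ref{sec:johnson}--\ref{sec:effective} concern a single sample.
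Section~\ref{sec:resolvent} contains the matrix estimates, and
Section~\ref{sec:proof} combines the two parts.

\section{Model and main theorem}\label{sec:model}

Except in Theorem~\ref{thm:abstract}, its proof, and
Section~\ref{sec:symmetric}, we assume
\begin{equation}\label{eq:assumptions}
\begin{gathered}
  \E X=0,\qquad \E X^2=1,\qquad \E X^4<\infty,\\
  d\ge1,\qquad \frac{d^2}n\to\lambda\in[0,\infty),\qquad
  c_n=\frac pN\to c\in(0,\infty).
\end{gathered}
\end{equation}
Put $a=d/n$, $v=\E X^4-1$, $\mu_3=\E X^3$ and $\tau=(v-\mu_3^2)^{1/2}$. We also
suppose that
\begin{equation}\label{eq:b}
  2|\mu_3|\sqrt{d^3/n}\longrightarrow b\in[0,\infty].
\end{equation}
This is automatic if $\mu_3=0$, when $b=0$, or if $\lambda\mu_3\ne0$, when
$b=\infty$. In the remaining case it holds along subsequences. Matrix norms are
operator norms, and a scalar in a matrix expression stands for that multiple of
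the identity. We write $(y)_r$ for the falling factorial and $e_r$ for the
elementary symmetric polynomial of degree $r$.

Let $Z$ be standard normal, and define
\[
  R=e^{\sqrt{\lambda v}Z-\lambda v/2},\qquad
  F(u)=\E\frac R{1+cuR}-\frac1u.
\]
We use the following facts from~\cite[Theorems~2.1 and~8.5]{Xie}. Almost surely
$\ESD(S_n)\Rightarrow\mu$, where the Stieltjes transform
$s(z)=\int(t-z)^{-1}\mu(\dd t)$ satisfies $F(s(z))=z$ on $\C_+$. Moreover,
\[
  x_-:=\min\supp\mu=\sup_{u>0}F(u).
\]
If $\lambda v>0$, then $\supp\mu=[x_-,\infty)$. If $\lambda v=0$, then $\mu$ is
the MP law and $x_-=(1-\sqrt c)_+^2$. By continuity, $s(E)>0$ and $F(s(E))=E$
for real $E<x_-$.

Permutations of $[n]$ act on $\R^p$ and split it into irreducible subspaces
$\V_0,\ldots,\V_d$, which we call \emph{layers}. They are indexed so that
\[
  \dim\V_k=\binom n{d-k}-\binom n{d-k-1};
\]
thus $\V_d$ consists of the constant vectors.

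Let $h_k$ be the orthonormal Hermite polynomials for the standard normal
density $\varphi$. Let $Z_k$ have density $h_k^2\varphi$ and let $\Theta$ be
uniform on $[0,\pi]$, both independent of $Z$. Call a sequence
$k=k_n\in\{0,\ldots,d\}$ \emph{regular} if it is constant, or if $k\to\infty$
and
\[
  \beta_n:=2|\mu_3|\,d\sqrt{k/n}\longrightarrow\beta\in[0,b].
\]
Its \emph{profile} $W$ is, in these two cases respectively,
\[
  W_k=\sqrt\lambda\,(\mu_3Z_k+\tau Z)
  \qquad\text{or}\qquad
  W^\beta=\sqrt{\lambda v}\,Z+\beta\cos\Theta.
\]
Here $W^\infty=\pm\infty$ with equal probabilities. Every sequence has a regular
subsequence. Finally, set
\[
  \sigma_W(u)=\E\frac1{1+cu\,e^{\lambda v/2+W}},
  \qquad u\in\C\setminus(-\infty,0],
\]
and abbreviate $\sigma_k=\sigma_{W_k}$ and $\sigma^\beta=\sigma_{W^\beta}$. The
size-biased version of $R$ is $e^{\lambda v/2+W_0}$, so
\[
  \sigma_0(u)=\sigma^0(u)=F(u)+\frac1u,\qquad \sigma^\infty(u)=\frac12.
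\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:assumptions} and \eqref{eq:b}.
\begin{enumerate}
\item[(a)] Let $k_n$ be regular with profile $W$, and let $w_n\in\V_{k_n}$ be
deterministic unit vectors. The spectral measure of $S_n$ at $w_n$ converges
weakly in probability, and almost surely if $d\to\infty$, to the probability
measure $\mu_W$ with Stieltjes transform
\[
  s_W(z)=\frac1{\sigma_W(s(z))-z}.
\]
\item[(b)] Almost surely,
\[
  \lmin(S_n)\longrightarrow x_*:=\sup_{u>0}\min\{F(u),\sigma^b(u)\}.
\]
\item[(c)] Almost surely, $\dist(E,\spec S_n)\to0$ for every
$E\in[x_*,x_-]\cup\supp\mu$.
\end{enumerate}
In particular, if $\lambda v>0$, then $x_*$ is given by \eqref{eq:intro}, and
almost surely $\dist(E,\spec S_n)\to\dist(E,[x_*,\infty))$ for all $E\in\R$.
\end{theorem}

The matrix estimates in the proof make no use of the tensor structure. We state
them separately and prove them in Section~\ref{sec:resolvent}.

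\begin{theorem}[Resolvent and barrier estimates]\label{thm:abstract}
Let $S$ be the sample covariance matrix of $N$ independent copies of a random
vector $x\in\R^p$, where $p\to\infty$ and $p/N\to c\in(0,\infty)$. Define
$\Sigma$ by \eqref{eq:Sigma}. Suppose that $\E xx^\T\preceq I$ and
\begin{equation}\label{eq:lindeberg}
  \ell_n:=\sup_{\|w\|=1}
  \E\bigl[\langle w,x\rangle^2;\ \langle w,x\rangle^2>p^{1/4}\bigr]
  \longrightarrow0.
\end{equation}
\begin{enumerate}
\item[(a)] Fix $t\ge2$. Let $G$ be $(S+t)^{-1}$, or the same matrix with one
summand of $S$ removed. For every unit vector $w$,
\[
  \Var(w^\T Gw)\le\omega_n:=\ell_n+p^{1/4}/N.
\]
If deterministic matrices $M_n\succeq(1+t)^{-1}$ satisfy
$\|M_n-(\Sigma(M_n)+t)^{-1}\|\to0$, then $\|\E G-M_n\|\to0$.
\item[(b)] Given $K\ge1$ and $\eps>0$, there is $\gamma>0$ such that, for large
$n$ and every deterministic $M$ with $K^{-1}\preceq M\preceq K$,
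\[
  \Pp\bigl(S\succeq\Sigma(M)-M^{-1}-\eps\bigr)\ge1-e^{-\gamma p^{1/4}}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
(i) We have $\mu_{W_0}=\mu$ and $\dim\V_0\sim p$. The limit law of~\cite{Xie} is
thus the average of Theorem~\ref{thm:main}(a) over an orthonormal basis. If
$b=0$, every layer has the limit $\mu$. If $b=\infty$, the spectral measure at
the constant unit vector tends to $\delta_{1/2}$.

(ii) Since $F(u)\ge1-cue^{\lambda v}-1/u$, we have
$x_-\ge1-2\sqrt{ce^{\lambda v}}$. The two cases of \eqref{eq:intro} therefore
differ whenever $c<e^{-\lambda v}/16$.

(iii) The almost-sure statements hold for any coupling of the matrices $S_n$.
\end{remark}

\section{The layers of the Johnson scheme}\label{sec:johnson}

We identify a vector $w$ with the multilinear polynomial $\langle w,x\rangle$
and recall some classical facts; see~\cite[Chapter~6]{CST} and~\cite{Filmus}.
For $n\ge2d$ the layers are orthogonal, absolutely irreducible and pairwise
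inequivalent. A matrix that commutes with permutations, which we call
\emph{invariant}, therefore acts on each layer as a scalar. With $j=d-k$, the
layer $\V_k$ is spanned by the permutations of the unit vector
\begin{equation}\label{eq:fk}
  f_k=2^{-j/2}\binom{n-2j}k^{-1/2}
  \prod_{i=1}^j(X_{2i-1}-X_{2i})\;e_k(X_{2j+1},\ldots,X_n).
\end{equation}

Let $\partial=\sum_i\partial/\partial X_i$, so that
$(\partial w)_J=\sum_{i\notin J}w_{J\cup\{i\}}$. Its adjoint multiplies by
$\sum_iX_i$ and discards the monomials that contain a square. On polynomials of
the form \eqref{eq:fk}, $\partial$ replaces $e_l$ by $(n-2j-l+1)e_{l-1}$, and
$\partial^\T$ replaces $e_{l-1}$ by $le_l$. Hence, if $P_k$ is the orthogonal
projection onto $\V_k$,
\begin{equation}\label{eq:down}
  \|\partial^rw\|^2=\sum_{k=0}^d(k)_r\,(n-2d+k+r)_r\,\|P_kw\|^2,
  \qquad 1\le r\le d.
\end{equation}

For a point $(X_1,\ldots,X_n)\in\R^n$ write
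\[
  \delta_i=X_i^2-1,\qquad \bar X=\frac1n\sum_iX_i,\qquad
  \bar Y=\frac1n\sum_iX_i^2,\qquad \pi_k=\frac{\|P_kx\|^2}{\|x\|^2}.
\]
A deterministic sequence of such points is \emph{tame} if
\begin{equation}\label{eq:tame}
  a\max_iX_i^2\to0,\qquad \bar Y\to1,\qquad a^2\sum_i\delta_i^2\to\lambda v.
\end{equation}
Statements about tame sequences pass, by the subsequence criterion, to random
points for which \eqref{eq:tame} holds in probability.

\begin{lemma}\label{lem:poisson}
Consider a tame sequence. If $d\bar X^2\to0$, then $\pi_0\to1$. If $d\to\infty$
and $d\bar X^2\to\theta\in(0,\infty)$, then
$\sum_k|\pi_k-e^{-\theta}\theta^k/k!|\to0$.
\end{lemma}

\begin{proof}
Put $\theta=0$ in the first case, and let $E_l=e_l(X_1^2,\ldots,X_n^2)$.
Because $d\max_iX_i^2=o(n)$,
\[
  lE_l=\sum_{|J|=l-1}x_J^2\sum_{i\notin J}X_i^2=(1+o(1))\,nE_{l-1}
\]
uniformly in $1\le l\le d$. In particular, $\|x\|^2=E_d>0$ for large $n$.

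Fix $r\ge1$, with $r=1$ in the first case. For $|J|=d-r$,
\[
  (\partial^rx)_J=r!\,x_J\,e_r(X_i:i\notin J).
\]
The numbers $\eta_i=\sqrt d\,X_i/n$ satisfy
\[
  \Bigl(\sum_i\eta_i\Bigr)^2\to\theta,\qquad
  \sum_i\eta_i^2\to0,\qquad
  \Bigl(\sum_{i\in J}\eta_i\Bigr)^2\le\frac{d^2}n\,a\max_iX_i^2\to0.
\]
Newton's identities give $[r!\,e_r(\eta_i:i\notin J)]^2\to\theta^r$, uniformly
in $J$. Consequently
\[
  \frac{\|\partial^rx\|^2}{n^r\|x\|^2}
  =\Bigl(\frac nd\Bigr)^r\frac{E_{d-r}}{E_d}\,(\theta^r+o(1))
  \longrightarrow\theta^r.
\]
By \eqref{eq:down}, this says that $\sum_k(k)_r\pi_k\to\theta^r$. The first
assertion follows from Markov's inequality, and the second from the method of
factorial moments and Scheff\'e's lemma.
\end{proof}

\section{The radius under a change of measure}\label{sec:radius}

We need the radius at points that are very unlikely under $\Pp$, so we begin
with a pointwise approximation. Put
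\[
  T=a\sum_i\delta_i=d(\bar Y-1).
\]

\begin{lemma}\label{lem:radius}
For a tame sequence, $\log R_n=(1+o(1))T-\lambda v/2+o(1)$.
\end{lemma}

\begin{proof}
Let $\eta_i=a(X_i^2/\bar Y-1)$. Then $\sum_i\eta_i=0$, $\max_i|\eta_i|\to0$ and
$\sum_i\eta_i^2\to\lambda v$. Therefore
\[
  \sum_re_r(\eta)z^r=\prod_i(1+z\eta_i)\longrightarrow e^{-\lambda vz^2/2}
\]
locally uniformly on $\C$. By Cauchy's formula the coefficients converge, and
$|e_r(\eta)|\le C2^{-r}$. Expanding $\prod_{i\in I}(1+\eta_i/a)$ and averaging
over $I$, as in~\cite[Lemma~3.1]{Xie}, gives
\[
  \frac{R_n}{\bar Y^d}=\sum_{r=0}^d\frac{(d)_r}{(n)_ra^r}\,e_r(\eta).
\]
The weights lie in $[0,1]$. If $\lambda>0$ each of them tends to one, and if
$\lambda=0$ each term with $r\ge1$ tends to zero. In both cases the sum tends
to $e^{-\lambda v/2}$. Finally, $d\log\bar Y=(1+o(1))T$.
\end{proof}

Let $\Q_k$ be the probability measure $f_k^2\dd\Pp$ on $\R^n$. Products can be
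integrated exactly against it.

\begin{lemma}\label{lem:product}
Let $\phi:\R\to\C$ be bounded, and put $\phi_r=\E X^r\phi(X)$. If
$\phi_0\phi_2\ne0$ and $\zeta=\phi_1^2/(\phi_0\phi_2)$, then
\begin{equation}\label{eq:product}
  \E_{\Q_k}\prod_{i=1}^n\phi(X_i)
  =\phi_0^{n-d}\phi_2^d\,(1-\zeta)^{d-k}
  \sum_{q=0}^k\binom kq\binom{n-2d+k}q\zeta^q.
\end{equation}
\end{lemma}

\begin{proof}
Each of the $d-k$ pairs in \eqref{eq:fk} contributes
$\frac12\E(X_1-X_2)^2\phi(X_1)\phi(X_2)=\phi_0\phi_2-\phi_1^2$. On the other
$m=n-2d+2k$ coordinates, expand $e_k^2$ over ordered pairs $(I,J)$ of $k$-sets.
There are $\binom mk\binom kq\binom{m-k}q$ pairs with $|I\setminus J|=q$, and
each contributes $\phi_2^{k-q}\phi_1^{2q}\phi_0^{m-k-q}$.
\end{proof}

We will use the classical Laguerre and Bessel formulas
\begin{equation}\label{eq:cf}
  \E e^{iyZ_k}=e^{-y^2/2}\sum_{q=0}^k\binom kq\frac{(-y^2)^q}{q!},
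  \qquad
  \E e^{iy\cos\Theta}=\sum_{q\ge0}\frac{(-y^2/4)^q}{q!^2}.
\end{equation}

\begin{proposition}\label{prop:tilted}
Let $k=k_n$ be regular with profile $W$. Under $\Q_k$, the relations
\eqref{eq:tame} hold in probability, and
\[
  \log R_n\Rightarrow\frac{\lambda v}2+W\quad\text{in }[-\infty,\infty].
\]
If $kd/n\to0$, then also $\pi_0\to1$ in $\Q_k$-probability.
\end{proposition}

\begin{proof}
We apply \eqref{eq:product} to several functions $\phi$. In each case
$\phi_0,\phi_2\to1$ and $d\zeta\to0$, so $(1-\zeta)^{d-k}\to1$. The $q$th term
of the sum has modulus at most $(kn|\zeta|)^q/q!^2$. We may thus take limits
termwise when $kn\zeta$ is bounded, and the sum tends to one when $kn\zeta\to0$.

Put $\delta=X^2-1$ and $D=1+X^2$. Since $\E D^2<\infty$, dominated convergence
shows that any functions $\psi=\psi_n$ with $|\psi(X)|\le C\min\{aD,a^2D^2\}$
satisfy
\begin{equation}\label{eq:small}
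  \E X\psi(X)=o(a^{3/2}),\qquad \E X^2\psi(X)=o(a).
\end{equation}
These errors are negligible because $na^2=da=d^2/n$ and
$\sqrt{kn}\,a^{3/2}\le d^2/n$ are bounded.

\emph{Large coordinates and the sum of squares.} For
$\phi=\1_{\{aX^2\le\eps\}}$ we have $\phi_0=1-o(a^2)$. For
$\phi=e^{ita^2\delta^2}$ we have $\phi_0=1+ita^2v+o(a^2)$. In both cases
\eqref{eq:small} applies to $\psi=\phi-1$, so $\phi_2^d\to1$ and $kn\zeta\to0$.
The respective limits of \eqref{eq:product} are $1$ and $e^{it\lambda v}$. This
proves the first and third relations in \eqref{eq:tame}.

\emph{The linear statistic.} Take $\phi=e^{ita\delta}$, so that
\eqref{eq:product} is the characteristic function of $T$. Taylor's formula and
\eqref{eq:small}, with $\psi=\phi-1-ita\delta$, give
\begin{equation}\label{eq:phis}
\begin{gathered}
  \phi_0=1-\tfrac12t^2a^2v+o(a^2),\qquad \phi_2=1+itav+o(a),\\
  \phi_1=ita\mu_3+o(a^{3/2}),
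\end{gathered}
\end{equation}
uniformly for bounded $t$. Hence
$\phi_0^{n-d}\phi_2^d\to e^{it\lambda v-t^2\lambda v/2}$. If $k$ is constant,
then $n\zeta\to-t^2\lambda\mu_3^2$. If $k\to\infty$ and $\beta<\infty$, then
$kn\zeta\to-t^2\beta^2/4$. In either case \eqref{eq:cf} yields
$T\Rightarrow\lambda v+W$.

If $\beta=\infty$, replace $t$ by $t/\beta_n$ in \eqref{eq:phis}. Then
$\phi_0^{n-d}\phi_2^d\to1$ and $kn\zeta\to-t^2/4$, so
$T/\beta_n\Rightarrow\cos\Theta$.

It follows that $\bar Y-1=T/d\to0$ in probability. Indeed $\beta_n/d\to0$, and
along a subsequence with bounded $d$ we have $\lambda=0$ and $T\to0$. Thus
\eqref{eq:tame} holds, and Lemma~\ref{lem:radius} gives the limit of
$\log R_n$.

\emph{The mean.} For $\phi=e^{it\sqrt dX/n}$ we have $\phi_0=1+O(d/n^2)$, while
$\phi_1$ and $\phi_2-1$ are $O(\sqrt d/n)$. If $kd/n\to0$, then
\eqref{eq:product} tends to one. Hence $d\bar X^2\to0$ in probability, and
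Lemma~\ref{lem:poisson} gives $\pi_0\to1$.
\end{proof}

A second change of measure produces the exceptional samples.

\begin{lemma}\label{lem:rare}
Suppose that $\lambda\mu_3\ne0$, and fix $\theta>0$. There are a constant $C$
and Borel sets $\mathcal A_n\subset\R^n$ such that
$\Pp(\mathcal A_n)\ge e^{-Cd}$ for large $n$ and, uniformly on $\mathcal A_n$,
\begin{equation}\label{eq:rare}
  R_n\to\infty,\qquad \sum_k|\pi_k-e^{-\theta}\theta^k/k!|\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(X)$ be the centered version of $\mu_3X\1_{\{|X|\le L\}}$. For a large
fixed $L$ we have $\E X\psi\ne0$ and $\E X^2\psi>0$. Put
$h=\sqrt{\theta/d}/|\E X\psi|$, which tends to zero, and let
$\dd\Pp'=\prod_i(1+h\psi(X_i))\dd\Pp$.

The one-dimensional densities tend uniformly to one. A union bound and the weak
law of large numbers for uniformly integrable arrays therefore give
\eqref{eq:tame} in $\Pp'$-probability. By Chebyshev's inequality,
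\[
  \bar X=h\,\E X\psi+O_{\Pp'}(n^{-1/2}),\qquad
  T=dh\,\E X^2\psi+O_{\Pp'}(1).
\]
Thus $d\bar X^2\to\theta$ and $T\to\infty$. Lemmas~\ref{lem:poisson}
and~\ref{lem:radius} give \eqref{eq:rare} in $\Pp'$-probability, and hence
uniformly on sets with $\Pp'(\mathcal A_n)\ge\frac12$. By Cauchy--Schwarz,
$\Pp(\mathcal A_n)\ge\frac14(1+h^2\E\psi^2)^{-n}$. Since $\lambda>0$, we have
$nh^2=O(d)$.
\end{proof}

\section{The effective covariance}\label{sec:effective}

We now evaluate $\Sigma$ on each layer and determine which layers give the
smallest value. The following proposition, like those above, also holds along
subsequences.

\begin{proposition}\label{prop:Sigma}
Let $M_n$ be invariant, with $K^{-1}\preceq M_n\preceq K$ for a fixed $K$, and
suppose that its eigenvalue on $\V_0$ tends to $u$. If $\mu_3=0$, suppose also
that $\|M_n-u\|\to0$. For every regular $k_n$ with profile $W$, the eigenvalue
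of $\Sigma(M_n)$ on $\V_{k_n}$ tends to $\sigma_W(u)$.
\end{proposition}

\begin{proof}
The matrix $\Sigma(M_n)$ is invariant. With $\hat x=x/\|x\|$, its eigenvalue on
$\V_k$ is
\[
  \E_{\Q_k}\frac1{1+c_nR_n\,\hat x^\T M_n\hat x}.
\]
If $W=W^\infty$, Proposition~\ref{prop:tilted} and the bounds on $M_n$ give the
limit $\frac12$. Otherwise it suffices to show that $\hat x^\T M_n\hat x\to u$
in $\Q_k$-probability. This is clear when $\mu_3=0$. When $\mu_3\ne0$, the
sequence $d\sqrt{k/n}$ is bounded, so $kd/n\to0$ and $\pi_0\to1$.
\end{proof}

\begin{lemma}\label{lem:order}
For every profile $W$ of a regular subsequence and every $u>0$,
\[
  \sigma_W(u)\ge\min\{\sigma_0(u),\sigma^b(u)\}.
\]
If $\lambda\mu_3\ne0$, then $\sigma_k\to\frac12$ locally uniformly on
$(0,\infty)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Put $y=\log(cu)+\lambda v/2$. Every profile is symmetric, so
\begin{equation}\label{eq:cosh}
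  \sigma_W(u)=\frac12-\frac12\,\E\frac{\sinh y}{\cosh y+\cosh W}.
\end{equation}
The integrand is monotone in $|W|$. It is therefore enough to show that $|W|$
lies between $|W_0|$ and $|W^b|$ in the stochastic order. If $\mu_3=0$, all
profiles have the same law. If $\lambda=0$, they have the form
$\beta\cos\Theta$ with $0\le\beta\le b$. If $\lambda\mu_3\ne0$, then
$b=\infty$ and the profiles are $W^\infty$ and the $W_k$. Since
$\Pp(|m+\tau Z|\le r)$ is nonincreasing in $|m|$, we only need to prove that
$|Z_k|$ stochastically dominates $|Z_0|$.

Let $g_0=0$ and $g_j=\sqrt j\,h_jh_{j-1}$. These functions are odd, and the
Hermite recurrences give
\[
  (g_j\varphi)'=j(h_{j-1}^2-h_j^2)\varphi,\qquad
  g_j(r)+g_{j+1}(r)=rh_j(r)^2.
\]
Hence, for $r\ge0$,
\begin{align*}
  \Pp(|Z_0|\le r)-\Pp(|Z_k|\le r)
  &=2\varphi(r)\sum_{j=1}^k\frac{g_j(r)}j\\
  &=2r\varphi(r)\sum_{i=0}^{k-1}h_i(r)^2
  \sum_{j=i+1}^k\frac{(-1)^{j-i-1}}j.
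\end{align*}
Each inner sum is positive, because its terms alternate, decrease in size and
begin with a positive one. This proves the domination.

Finally, \eqref{eq:cf} shows that $Z_k/(2\sqrt k)\Rightarrow\cos\Theta$. If
$\lambda\mu_3\ne0$, then $|W_k|\to\infty$ in probability, and the last
assertion follows from \eqref{eq:cosh}.
\end{proof}

Hypothesis \eqref{eq:lindeberg} comes from Bonami's inequality. We include the
usual induction~\cite[Section~9.1]{ODonnell}, allowing for a third moment.

\begin{lemma}\label{lem:bonami}
Let $B=\E X^4$. For all $n$, $d$ and $w$,
$\E\langle w,x\rangle^4\le(16B)^d\|w\|^4$.
\end{lemma}

\begin{proof}
Write $f=\langle w,x\rangle=g+X_nh$, where $g$ and $h$ have degrees $d$ and
$d-1$ in the first $n-1$ variables. Since $4|\mu_3gh^3|\le2g^2h^2+2Bh^4$,
\[
  \E f^4\le\E g^4+8\,\E g^2h^2+3B\,\E h^4.
\]
By Cauchy--Schwarz and induction on $n$, the right side is at most
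$(16B)^d(\E g^2+\E h^2)^2$.
\end{proof}

Because $p\ge(n/d)^d$, we have $(16B)^d=p^{o(1)}$. Theorem~\ref{thm:abstract}
therefore applies to the principal tensor, and for large $n$
\begin{equation}\label{eq:omega}
  \omega_n\le p^{-1/5}.
\end{equation}
Also $p\ge n$ for large $n$, and if $d\to\infty$, then every negative power of
$p$ is summable in $n$.

\section{Resolvent analysis and the barrier argument}\label{sec:resolvent}

In this section $x$ is any vector satisfying the hypotheses of
Theorem~\ref{thm:abstract}. Write $y=x/\sqrt N$ and
$y_\alpha=x^{(\alpha)}/\sqrt N$, so that $S=\sum_\alpha y_\alpha y_\alpha^\T$.

\begin{proof}[Proof of Theorem~\ref{thm:abstract}(a)]
Let $G'$ be obtained from $G$ by removing the sample $y_\alpha$. By the
Sherman--Morrison formula,
\begin{equation}\label{eq:remove}
  0\le w^\T(G'-G)w\le\min\{1,\langle G'w,y_\alpha\rangle^2\}.
\end{equation}
The vector $G'w$ has norm at most one and is independent of $y_\alpha$. The
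right side thus has second moment at most $\omega_n/N$, and the Efron--Stein
inequality gives the variance bound.

Now take $G=(S+t)^{-1}$ and put $\bar G=\E G'$. By \eqref{eq:remove},
$\|\E G-\bar G\|\le1/N$, and Jensen's inequality gives
$\bar G\succeq(1+t)^{-1}$. If $A\succeq0$ and $A'\succeq(1+t)^{-1}$, then for
$x\ne0$
\begin{equation}\label{eq:denominator}
  \left|\frac1{1+y^\T Ay}-\frac1{1+y^\T A'y}\right|
  \le(1+t)\,|\hat x^\T(A-A')\hat x|.
\end{equation}
With $x$ independent of $G'$, Sherman--Morrison gives
\[
  I-t\,\E G=\E SG=\E\frac{xx^\T G'}{1+y^\T G'y}.
\]
Replace $G'$ by $\bar G$ in the denominator. By \eqref{eq:denominator} and the
variance bound, the resulting change $\eta$ in the scalar factor satisfies
$\E[\eta^2\mid x]\le(1+t)^2\omega_n$. For unit vectors $w,w'$,
Cauchy--Schwarz then gives
\[
  \E\bigl|\eta\,\langle w,x\rangle\langle x,G'w'\rangle\bigr|
  \le(1+t)\sqrt{\omega_n}.
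\]
Hence $\|(\Sigma(\bar G)+t)\bar G-I\|\to0$. Writing
$\Psi(A)=(\Sigma(A)+t)^{-1}$, we obtain $\|\bar G-\Psi(\bar G)\|\to0$. By
\eqref{eq:denominator}, $\Psi$ is Lipschitz on $\{A\succeq(1+t)^{-1}\}$ with
constant $(1+t)/t^2\le\frac34$. Therefore $\|\bar G-M_n\|\to0$.
\end{proof}

For part (b) we need a standard one-sided martingale bound. The symbol $\E_j$
denotes conditional expectation at time $j$.

\begin{lemma}\label{lem:martingale}
Let $J_1,J_2,\ldots$ be adapted variables with values in $[0,h]$, and let
$0<\eps<1$ and $r>0$. With probability at least $1-e^{-\eps r/h}$,
\[
  \sum_{j\le m}\bigl((1-\eps)\E_{j-1}J_j-J_j\bigr)\le r
  \qquad\text{for all }m.
\]
\end{lemma}

\begin{proof}
We have $e^{-\eps J/h}\le1-(1-\eps)\eps J/h$ for $0\le J\le h$. The exponential
of $\eps/h$ times the sum is therefore a supermartingale, and the maximal
inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}(b)]
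It suffices to treat $\eps<\frac16$ and to prove the bound with $8\eps$ in place
of $\eps$. Throughout, $n$ is large. Put
\[
  U=2/\eps^2,\qquad \rho^2=(K^2+1)e^{7U}p.
\]

\emph{The process.} Let $H_0=M^{-1}$. Given $H_j\succ0$, define $G_j=H_j^{-1}$
and
\[
  \chi_j(y)=\1_{\{\|G_jy\|^2\le U\}},\qquad
  D_j=\E_y\frac{\chi_j(y)\,yy^\T}{1+y^\T G_jy},
\]
where $\E_y$ integrates over an independent copy of $y$ only. Thus
$0\preceq D_j\preceq1/N$. Set
\begin{equation}\label{eq:recursion}
  H_{j+1}=H_j+\chi_j(y_{j+1})\,y_{j+1}y_{j+1}^\T-D_j+\frac{6\eps}N.
\end{equation}
Let $\Phi_j=\Tr G_j^2$, and stop at
$j_*=\min(\{j:\Phi_j>\rho^2\}\cup\{N\})$.

Fix $j<j_*$ and write $G=G_j$ and $D=D_j$, so that $\|G\|\le\rho$. The rank-one
term in \eqref{eq:recursion} changes $G$ into $\widetilde G=G-\xi\xi^\T\succ0$,
where
\[
  \xi=\frac{\chi_j(y_{j+1})\,Gy_{j+1}}{(1+y_{j+1}^\T Gy_{j+1})^{1/2}},
  \qquad \|\xi\|^2\le U,\qquad \E_j\xi\xi^\T=GDG.
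\]
The remaining terms have norm at most $1/N$, and $2\rho/N\le\eps$. Hence
$H_{j+1}\succeq1/(2\rho)$, and the process is well defined up to time $j_*$.
With $\Delta_0=D-6\eps/N$ and $\Delta=D-5\eps/N$, the resolvent identity gives
\begin{equation}\label{eq:step}
  G_{j+1}=\widetilde G+\widetilde G
  (\Delta_0+\Delta_0G_{j+1}\Delta_0)\widetilde G
  \preceq\widetilde G+\widetilde G\Delta\widetilde G.
\end{equation}
Note that $\|\Delta\|\le1/N$. In the two applications of
Lemma~\ref{lem:martingale} below, the variables are set to zero after time
$j_*$.

\emph{The process reaches time $N$.} Let
\[
  J=\Tr G^2-\Tr\widetilde G^2=2\xi^\T G\xi-\|\xi\|^4\in[0,2U\rho].
\]
Then $2\Tr(G^3D)-U\Phi_j/N\le\E_jJ\le2\Tr G^3/N$. The trace norm of
$G^3-\widetilde G^3$ is at most $3U\|G\|^2\le3U\Phi_j$. Since $A\mapsto\Tr A^2$
is monotone on positive semidefinite matrices, \eqref{eq:step} implies
\begin{align*}
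  \Phi_{j+1}
  &\le\Tr\widetilde G^2+2\Tr(\widetilde G^3\Delta)+N^{-2}\Tr\widetilde G^4\\
  &\le\Phi_j-J+2\Tr(G^3D)+\frac{6U}N\Phi_j
   -\Bigl(\frac{10\eps}N-\frac\rho{N^2}\Bigr)\Tr G^3\\
  &\le\Bigl(1+\frac{7U}N\Bigr)\Phi_j+(1-\eps)\E_jJ-J.
\end{align*}
Apply Lemma~\ref{lem:martingale} with $r=p$. Outside an event of probability at
most $e^{-\eps p/(2U\rho)}$,
\[
  \Phi_j\le(K^2+1)p+\frac{7U}N\sum_{i<j}\Phi_i\qquad(j\le j_*).
\]
Gronwall's inequality then gives $\Phi_j\le\rho^2$ for all $j\le j_*$, so
$j_*=N$.

\emph{A single quadratic form.} Fix a unit vector $w$. At a step $j<j_*$ put
$g=Gw$ and $A=\langle\xi,w\rangle^2$. Then
\[
  A\le\langle g,y_{j+1}\rangle^2,\qquad
  \E_jA=g^\T Dg\le\frac{\|g\|^2}N,\qquad
  \|\widetilde Gw-g\|^2\le UA.
\]
By \eqref{eq:step} and the inequality
$2\|g\|\sqrt{UA}\le\eps\|g\|^2+UA/\eps$,
\begin{align*}
  w^\T(G_{j+1}-G)w
  &\le-A+g^\T\Delta g+\frac{2\|g\|\sqrt{UA}+UA}N\\
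  &\le-(1-\eps)A+\E_jA-\frac{4\eps}N\|g\|^2.
\end{align*}
Let $h=(K+1)\rho p^{1/4}/N=O(p^{-1/4})$ and $J'=(1-\eps)\min\{A,h\}$. Suppose
that $w^\T Gw\le K+1$. Then $\|g\|^2\le(K+1)\rho$, and \eqref{eq:lindeberg}
gives $\E_j(A-h)_+\le\ell_n\|g\|^2/N$. Since $\ell_n\le\eps$, it follows that
$\E_jA\le(1-\eps)\E_jJ'+3\eps\|g\|^2/N$. Hence
\[
  w^\T(G_{j+1}-G)w+\frac\eps N\|g\|^2\le(1-\eps)\E_jJ'-J'.
\]
Apply Lemma~\ref{lem:martingale} with $r=\eps/K$. Outside an event of
probability at most $e^{-\eps^2/(Kh)}$, induction on $j$ gives
\[
  w^\T G_jw+\frac\eps N\sum_{i<j}\|G_iw\|^2\le w^\T Mw+\frac\eps K
  \qquad(j\le j_*).
\]
The right side is at most $K+1$, which is what the next step of the induction
requires. It is also at most $(1+\eps)w^\T Mw$.

\emph{The accumulated barrier.} Let $\mathcal B$ be the random set of vectors
$w\in\R^p$ for which
\begin{equation}\label{eq:good}
  w^\T G_jw+\frac\eps N\sum_{i<j}\|G_iw\|^2\le(1+\eps)\,w^\T Mw
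\end{equation}
fails for some $j\le j_*$. By homogeneity and Fubini's theorem, the random
variable $\E_y[\|x\|^2;\,y\in\mathcal B]$ has mean at most
$pe^{-\eps^2/(Kh)}$. For a suitable $\gamma>0$, with probability at least
$1-e^{-\gamma p^{1/4}}$, this variable is at most $\eps$ and $j_*=N$. We work on
that event.

Let $y\notin\mathcal B$ and $m=y^\T My$. By \eqref{eq:good}, we have
$y^\T G_jy\le(1+\eps)m$ for all $j$, and the proportion of indices $j<N$ with
$\chi_j(y)=0$ is at most $2m/(\eps U)=\eps m$. Therefore
\[
  \frac1N\sum_{j<N}\frac{\chi_j(y)}{1+y^\T G_jy}
  \ge\frac{1-\eps m}{(1+\eps)(1+m)}\ge\frac1{1+m}-\eps.
\]
Multiplying by $xx^\T$ and integrating gives
$\sum_{j<N}D_j\succeq\Sigma(M)-2\eps$. Summing \eqref{eq:recursion}, we conclude
that
\[
  0\prec H_N\preceq M^{-1}+S-\Sigma(M)+8\eps.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
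\emph{Spectral measures.} Fix $t\ge2$, put $u=s(-t)$, and consider the invariant
matrix $M_n(t)=(\Sigma(uI)+t)^{-1}$. It lies between $(1+t)^{-1}$ and $t^{-1}$.
By Proposition~\ref{prop:Sigma}, its eigenvalue along a regular sequence of
layers tends to $(\sigma_W(u)+t)^{-1}=s_W(-t)$. On $\V_0$ this limit is $u$,
because $F(u)=-t$. If $\mu_3=0$, the limit is $u$ for every profile, so
$\|M_n(t)-u\|\to0$.

Proposition~\ref{prop:Sigma} thus applies to $M_n(t)$ as well. Every sequence of
layers has a regular subsequence, so $\|\Sigma(M_n(t))-\Sigma(uI)\|\to0$.
Theorem~\ref{thm:abstract}(a) now gives
\begin{equation}\label{eq:equivalent}
  \|\E(S_n+t)^{-1}-M_n(t)\|\longrightarrow0,
\end{equation}
and the same holds with one sample removed. By \eqref{eq:omega} and Chebyshev's
inequality, $w_n^\T(S_n+t)^{-1}w_n\to s_W(-t)$ in probability, and almost
surely if $d\to\infty$.

The expected spectral measures at $w_n$ have mean one and are therefore tight.
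Any limit point $\mu_W$ has transform $s_W$ on $(-\infty,-2]$. The function
$s_W$ is holomorphic on $\C\setminus[0,\infty)$, since its denominator is
positive for $z<0$ and is not real when $z$ is not real. So $s_W$ is the
transform of $\mu_W$ on that whole domain. Convergence of the transforms at all
rational $t\ge2$ implies weak convergence, and (a) follows.

\emph{The lower bound in (b).} Fix $u>0$ and $K\ge\max\{u,1/u\}$. If $\mu_3=0$,
take $M=uI$; Proposition~\ref{prop:Sigma} gives
$\|\Sigma(M)-M^{-1}-F(u)\|\to0$. If $\mu_3\ne0$, take
\[
  M=uP_0+K(I-P_0).
\]
The eigenvalue of $\Sigma(M)-M^{-1}$ on $\V_0$ tends to $F(u)$. Along a regular
subsequence of other layers it tends to $\sigma_W(u)-1/K$. By
Lemma~\ref{lem:order} and the inequality $\sigma_0\ge F$, in both cases
\[
  \liminf_n\lmin\bigl(\Sigma(M)-M^{-1}\bigr)
  \ge\min\{F(u),\sigma^b(u)\}-\frac1K.
\]
Apply Theorem~\ref{thm:abstract}(b) and the Borel--Cantelli lemma for rational
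$u$, $K$ and $\eps$. This gives $\liminf_n\lmin(S_n)\ge x_*$ almost surely.

The upper bound in (b) is the case $E=x_*$ of (c). For $E\in\supp\mu$,
statement (c) follows from the convergence of the ESD. Since the distance to the
spectrum is Lipschitz in $E$, it remains to prove that $\dist(E,\spec S_n)\to0$
almost surely for each fixed $E\in(x_*,x_-)$. This interval is empty if $b=0$.
We may therefore assume that $b>0$, so that $\mu_3\ne0$ and $d\to\infty$.

\emph{Outliers carried by a layer.} Suppose that $\sigma_W(s(E))=E$ for the
profile of some regular sequence. Then $s_W$ is unbounded near $E$, so
$E\in\supp\mu_W$, and the claim follows from (a).

This always happens when $\lambda=0$. Indeed, $F(s(E))=E>x_*$, and the
definition of $x_*$ gives
\[
  \sigma^b(s(E))<E<\sigma^0(s(E)).
\]
The map $\beta\mapsto\sigma^\beta(s(E))$ is continuous on $[0,\infty]$, so it
takes the value $E$ at some $\beta\in(0,b)$. The integers
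$k_n=\lfloor\beta^2n/(4\mu_3^2d^2)\rfloor$ tend to infinity, are eventually at
most $d$, and have profile $W^\beta$.

\emph{Outliers carried by a sample.} Now let $\lambda>0$. Then $b=\infty$ and
$\frac12<E<x_-$, and we may assume that $\sigma_k(s(E))\ne E$ for all $k$. By
Lemma~\ref{lem:order}, the functions $\sigma_k(s(z))-z$ are bounded away from
zero, uniformly in $k$, on some interval
$[E-2\eta,E+2\eta]\subset(\frac12,x_-)$. Hence no $\mu_{W_k}$ charges this
interval, and neither does the mixture
\[
  \nu_\theta=\sum_{k\ge0}e^{-\theta}\frac{\theta^k}{k!}\,\mu_{W_k}.
\]
Let $g_\theta$ be its Stieltjes transform. The value $g_\theta(E)$ is continuous
in $\theta$. It equals $s(E)>0$ at $\theta=0$ and tends to $(\frac12-E)^{-1}<0$
as $\theta\to\infty$. Choose $\theta>0$ with $g_\theta(E)=0$.

Call a sample \emph{exceptional} if its base vector lies in the set
$\mathcal A_n$ of Lemma~\ref{lem:rare}. The expected number $m_n$ of such
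samples is at least $Ne^{-Cd}\ge\sqrt p$ for large $n$. Let $S^{(\alpha)}$ be
$S_n$ without its $\alpha$th summand, enumerate the rationals in $[2,\infty)$ as
$t_1,t_2,\ldots$, and for exceptional $\alpha$ put
\[
  \mathcal D_\alpha=\sum_{l\ge1}2^{-l}
  \Bigl|\hat x^{(\alpha)\T}
  \bigl((S^{(\alpha)}+t_l)^{-1}-\E(S^{(\alpha)}+t_l)^{-1}\bigr)
  \hat x^{(\alpha)}\Bigr|^2.
\]
By independence and \eqref{eq:omega}, the sum of $\mathcal D_\alpha$ over
exceptional $\alpha$ has mean at most $m_np^{-1/5}$. Except with probability
$O(p^{-1/10})$, this sum is at most $m_np^{-1/10}$ and there are at least
$m_n/2$ exceptional samples. Almost surely, then, for all large $n$ some
exceptional $\alpha=\alpha_n$ has $\mathcal D_\alpha\le2p^{-1/10}$.

Write $\hat x=\hat x^{(\alpha)}$ for this sample. By \eqref{eq:rare} and
\eqref{eq:equivalent}, the spectral measure $\widehat\nu_n$ of $S^{(\alpha)}$ at
$\hat x$ converges weakly to $\nu_\theta$. Also
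\[
  S_n=S^{(\alpha)}+r_n\hat x\hat x^\T,\qquad r_n\to\infty.
\]
For real $z$ with $|z-E|<\eta$,
\[
  \widehat g_n(z):=\int_{|t-E|>\eta}\frac{\widehat\nu_n(\dd t)}{t-z}
  \longrightarrow g_\theta(z).
\]
The limit is strictly increasing and vanishes at $E$. So there are $E_n\to E$
with $\widehat g_n(E_n)=-1/r_n$. Let $\Pi$ be the spectral projection of
$S^{(\alpha)}$ onto $\{|t-E|>\eta\}$, and let
$w=(S^{(\alpha)}-E_n)^{-1}\Pi\hat x$, the inverse being taken on the range of
$\Pi$. Then $\langle\hat x,w\rangle=-1/r_n$, and hence
\[
  \|(S_n-E_n)w\|=\|\Pi\hat x-\hat x\|\to0,\qquad
  \|w\|^2\to g_\theta'(E)>0.
\]
Thus $\dist(E,\spec S_n)\to0$, which completes the proof.
\end{proof}

\section{The lower edge}

\subsection{The Bai--Yin value and the outliers}

For $\lambda=0$, Theorem~\ref{thm:main} says exactly when the MP edge is the
limit of the smallest eigenvalue.

\begin{corollary}
Assume \eqref{eq:assumptions} and \eqref{eq:b}, with $\lambda=0$ and $c<1$. The
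almost-sure limit of $\lmin(S_n)$ equals $(1-\sqrt c)^2$ if and only if
\[
  \E\frac1{1-\sqrt c+\sqrt c\,e^{b\cos\Theta}}\ge1-\sqrt c.
\]
This holds for every $c<1$ when $b=0$. When $b=\infty$, the limit is
$\min\{(1-\sqrt c)^2,\frac12\}$.
\end{corollary}

\begin{proof}
The function $F(u)=(1+cu)^{-1}-u^{-1}$ tends to $-\infty$ at $0$ and to $0$ at
infinity. It attains its maximum $(1-\sqrt c)^2$ only at $u_*=1/(\sqrt c-c)$.
Hence $x_*=x_-$ if and only if $\sigma^b(u_*)\ge x_-$, which is the stated
condition.
\end{proof}

At the critical scale the outliers are numerous. Suppose that
$\lambda\mu_3\ne0$, and take $k\to\infty$ with $k=o(d)$, so that
$\dim\V_k=p^{1-o(1)}$. Let $\Pi$ be the spectral projection of $S_n$ onto a
fixed neighborhood of $\frac12$. Theorem~\ref{thm:main}(a) gives
$\Tr(P_k\Pi)/\dim\V_k\to1$ in probability. With probability tending to one,
this neighborhood therefore contains at least $p^{1-o(1)}$ eigenvalues.

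\subsection{The symmetric case}\label{sec:symmetric}

When $X$ is symmetric, the smallest eigenvalue can be located without a fourth
moment and for all sublinear degrees. Since $\E R_n=1$, the convergence assumed
below always holds along subsequences.

\begin{proposition}
Let $X$ be symmetric with $\E X^2=1$. Suppose that $1\le d=o(n)$,
$p/N\to c\in(0,\infty)$ and $R_n\Rightarrow R_\infty$. Then almost surely
\[
  \lmin(S_n)\longrightarrow\sup_{u>0}F_\infty(u),\qquad
  F_\infty(u)=\E\frac{R_\infty}{1+cuR_\infty}-\frac1u.
\]
For Rademacher $X$ the limit is $(1-\sqrt c)_+^2$.
\end{proposition}

\begin{proof}
Let $\mathcal G=\{\max_iX_i^2\le a^{-2}\}$ and $x'=x\1_{\mathcal G}$. Primes
will denote objects built from $x'$.

\emph{Truncation.} We first show that $R_n-R_n'\to0$ in probability. Put
$\eta_n=\E[X^2;X^2>a^{-2}]$, and let $L$ count the indices with $X_i^2>a^{-2}$.
Then $\E L\le ad\eta_n$. Along a subsequence on which $d\eta_n$ is bounded,
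$\Pp(\mathcal G)\to1$. Along one on which $d\eta_n\to\infty$, we have
$\Pp(L\ge d\eta_n/2)\le2a$ and
\[
  \E[R_n;L<d\eta_n/2]
  \le\Pp\bigl(\mathrm{Bin}(d,\eta_n)<d\eta_n/2\bigr)\to0,
\]
so $R_n\to0$ in probability. This proves the claim. Separating the discarded
samples according to whether their radius exceeds one, we see that $S_n-S_n'$ is
a sum of two positive semidefinite matrices, one of expected rank $o(p)$ and one
of expected trace $o(p)$.

\emph{Condition \eqref{eq:lindeberg}.} Let $w$ be a unit vector. Given the
$|X_i|$, the variable $f=\langle w,x\rangle$ is a Rademacher polynomial of
variance $V=\sum_Iw_I^2x_I^2$. By Lemma~\ref{lem:bonami}, the conditional
expectation of $f^2\1_{\{f^2>p^{1/4}\}}$ is at most
$16^dp^{-1/8}V+(2V-p^{1/8})_+$. Use convexity in $V$, and then Markov's
inequality for $\log_+x_I^2$ under the measure $x_I^2\dd\Pp$. This gives
\[
  \ell_n'\le16^dp^{-1/8}
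  +\frac{2d\,\E[X^2\log_+X^2;\,X^2\le a^{-2}]}{\log(p^{1/8}/2)}.
\]
The expectation is $o(\log(1/a))$ by dominated convergence, and
$\log p\ge d\log(1/a)$. Hence $\ell_n'\to0$.

\emph{The edge.} Sign and permutation symmetry give
$\Sigma'(uI)=\E[R_n'/(1+c_nuR_n')]\,I$. Since $S_n\succeq S_n'$,
Theorem~\ref{thm:abstract}(b) with $M=uI$ proves the lower bound.

For each $t\ge2$, the equation $F_\infty(u)=-t$ has a solution in
$[(1+t)^{-1},t^{-1}]$, and Theorem~\ref{thm:abstract}(a) applies with $M_n=uI$.
Thus $\ESD(S_n')$, and with it $\ESD(S_n)$, converges in probability to a law
$\nu$ whose transform satisfies $F_\infty(s_\nu(z))=z$ for $z\le-2$. The rank
inequality and McDiarmid's inequality make the convergence almost
sure~\cite[Lemma~6.4]{Xie}. By analyticity the identity persists for all
$z<\min\supp\nu$. Hence $\min\supp\nu\le\sup F_\infty$, which gives the upper
bound.
\end{proof}

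\section{Two questions}

For asymmetric $X$ with $\E X^4=\infty$ we have not determined the lower edge.
Formula \eqref{eq:product} remains valid, but \eqref{eq:small} can fail, so the
asymmetry of the tails may enter the profiles. What replaces \eqref{eq:intro}
in that case?

Theorem~\ref{thm:main} locates the outliers but does not count them precisely.
The two mechanisms in Section~\ref{sec:proof} suggest that their number near $E$
depends strongly on whether $E$ is an atom of some $\mu_W$. What is the
logarithmic order of the proportion of eigenvalues in a given subinterval of
$(\frac12,x_-)$?

\end{document}
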